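\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,framed}
\definecolor{shadecolor}{gray}{0.88}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\YES}{\textsc{Yes}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\mon}[1]{\langle #1\rangle}
\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\AIP}{AIP}
\DeclareMathOperator{\BA}{BA}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Inj}{Inj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
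\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Approximate Graph Colouring and Signed Injections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of the theorem of Ciardo and \v{Z}ivn\'y that no level of the hierarchy combining linear programming with linear Diophantine equations solves approximate graph colouring. It uses one inclusion--exclusion formula, one explicit $3$-colouring rule, and Ramsey's theorem.
\end{abstract}

\section{Introduction}
\label{sec_intro}

For constants $3\leq c\leq d$, the \emph{approximate graph colouring} problem (AGC) asks to tell $c$-colourable graphs from graphs that have no $d$-colouring. Its study goes back to Garey and Johnson~\cite{GJ76}. NP-hardness was proved for $d=2c-1$ by Barto, Bul\'in, Krokhin, and Opr\v{s}al~\cite{BBKO21}, and for $c\geq 4$ and $d=\binom{c}{\lfloor c/2\rfloor}-1$ by Krokhin, Opr\v{s}al, Wrochna, and \v{Z}ivn\'y~\cite{KOWZ23}. Hardness for all constants was announced in 2026; see~\cite{OAI26} and the discussion in~\cite[\S6]{DKYY26}.

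AGC belongs to the class of \emph{promise constraint satisfaction problems}~\cite{AGH17,BG21}. For finite digraphs $\A$ and $\B$, write $\A\to\B$ if there is a \emph{homomorphism} from $\A$ to $\B$, that is, a map $V(\A)\to V(\B)$ taking edges to edges. In that case, $\PCSP(\A,\B)$ is the problem of distinguishing the digraphs $\X$ with $\X\to\A$ from those with $\X\not\to\B$. AGC is the case in which $\A$ and $\B$ are the cliques $\K_c$ and $\K_d$.

Two standard algorithms for such problems are the basic linear programming relaxation ($\BLP$) and the affine integer programming relaxation ($\AIP$). Brakensiek, Guruswami, Wrochna, and \v{Z}ivn\'y~\cite{BGWZ20} combined them into a stronger one, $\BA$, whose lift-and-project levels are denoted by $\BA^k$. Ciardo and \v{Z}ivn\'y~\cite{CZ25} proved that no level solves AGC, for any $c$ and $d$. Their theorem is unconditional, whereas NP-hardness by itself gives this conclusion only if $\mathrm{P}\neq\mathrm{NP}$. The proof has three stages. It expresses $\BA^k$ through minions and tensor powers. It then builds integer tensors called hollow-shadowed crystals, by characterising the families of tensors that arise as projections of a single tensor and then correcting that tensor locally. Finally, it reduces the number of colours by iterating the line digraph construction, with a separate step for $c=3$.

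Later work has obtained lower bounds at linear levels from random instances. Chan, Ng, and Peng~\cite{CNP24} and Chan and Ng~\cite{CN25} treat hierarchies at least as strong as $\BA$, with consequences for AGC in a restricted range of $c$ and $d$. Conneryd, Ghannane, and Pang~\cite{CGP26} cover all $c$ and $d$ for the cohomological consistency algorithm, building on degree lower bounds for polynomial calculus. That algorithm solves equations over the integers, but it contains no linear program.

\paragraph{Contributions}
We prove the theorem of~\cite{CZ25} in full, directly from the equations that define $\BA^k$. The only result used without proof is Ramsey's theorem. The integer solution is given by a one-line recursion and verified by cancelling terms in pairs; this replaces the theory of crystals. Three colours are reached in one step by an explicit rule, so there are no reductions between templates and no distinction between $c=3$ and $c\geq 4$. Minions and tensors are not needed. A change of the rule extends the theorem from cliques to all non-bipartite loopless graphs.

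The argument owes several ideas to earlier work. We keep from~\cite{CZ25} the plan of putting a uniform and an integer weighting on injective assignments and moving both to a shift digraph; see also~\cite{CZ22}. (The link between line digraphs and the linear programming hierarchy is credited in~\cite{CZ25} to Opr\v{s}al.) Our recursion is what the local correction of~\cite{CZ25} becomes when it is expanded. The new observation is that the tensor being corrected never has to be constructed; see Remark~\ref{rem_crystals}. Signed extensions of compatible marginals are a familiar tool~\cite{AB11}, and naming an element by the size of a set and its position in that set is a device from distributed renaming~\cite{ABDPR90}. Our colouring rule combines the set-difference labels of Harner and Entringer~\cite{HE72} (see also Linial~\cite{Lin92}) with the use of local extrema as markers, as in Cole and Vishkin~\cite{CV86}.

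\section{Overview of results and techniques}
\label{sec_overview}

On input $\X$ and $\A$, the algorithm $\BA^k$ looks for weights on the assignments from $k$-tuples of vertices of $\X$ to $\A$. The weights must have total $1$ on each tuple, agree on overlaps, and respect the edges. We write $\BA^k(\X,\A)=\YES$ if there exist a nonnegative rational solution and an integer solution such that the second vanishes wherever the first does. We say that $\BA^k$ \emph{solves} $\PCSP(\A,\B)$ if every $\X$ with $\BA^k(\X,\A)=\YES$ satisfies $\X\to\B$.

\begin{shaded}
\begin{thm}[\cite{CZ25}]
\label{thm_main}
Let $3\leq c\leq d$ and $k\in\N$. Then $\BA^k$ does not solve $\PCSP(\K_c,\K_d)$.
\end{thm}
\end{shaded}

The vertices of our instance are tuples over a very large set $[q]=\{1,\dots,q\}$. Any $k$ vertices involve only a few elements of $[q]$. We give these elements distinct \emph{names} from a set $N$ that does not depend on $q$, and we colour each vertex by looking only at the names of its entries. It then suffices to weight the possible namings consistently.

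\paragraph{Organisation of the paper}
The next three subsections state one proposition each, and Section~\ref{subsec_fooling} deduces Theorem~\ref{thm_main} from them. Section~\ref{sec_prelim} lists the equations of the hierarchy. The propositions are proved in Sections~\ref{sec_BA},~\ref{sec_signed}, and~\ref{subsec_three}, independently of one another.

\subsection{The BA hierarchy through injections}

Let $N$ be a finite set, and let $\Inj(S)$ denote the set of injections from a set $S$ to $N$.

\begin{defn}
A \emph{$(q,\ell,N)$-system} consists of a function $w_S:\Inj(S)\to\Q$ for each $S\subseteq[q]$ with $|S|\leq\ell$, such that $w_\emptyset$ gives weight $1$ to the empty map and
\begin{equation}
\label{eqn_marginal}
w_T(g)=\sum_{f\in\Inj(S),\ f|_T=g}w_S(f)\qquad\text{for all }T\subseteq S\text{ and }g\in\Inj(T).
\end{equation}
The system is \emph{integral} if all its weights are integers, possibly negative.
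\end{defn}

\begin{defn}
An \emph{$(N,r)$-rule} for a digraph $\A$ is a map $\varphi$ from the $r$-tuples of distinct elements of $N$ to $V(\A)$ such that
\[
\big(\varphi(P_1,\dots,P_r),\,\varphi(P_2,\dots,P_{r+1})\big)\in E(\A)\qquad\text{for all distinct }P_1,\dots,P_{r+1}\in N.
\]
\end{defn}

For $q>r$, let $\X_{q,r}$ be the \emph{shift digraph} of Erd\H{o}s and Hajnal~\cite{EH68}. Its vertices are the strictly increasing $r$-tuples over $[q]$, and it has an edge from $(v_1,\dots,v_r)$ to $(v_2,\dots,v_{r+1})$ whenever $v_1<\dots<v_{r+1}$.

\begin{prop}
\label{prop_accept}
Let $k,r,q\in\N$ with $q>r$, let $\ell=k(r+1)$, and suppose that $|N|\geq\ell$. If there exist an integral $(q,\ell,N)$-system and an $(N,r)$-rule for $\A$, then $\BA^k(\X_{q,r},\A)=\YES$.
\end{prop}

\subsection{Signed injections}

An integral system needs only quadratically many names, however large $q$ is.

\begin{prop}
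\label{prop_signed}
Let $q,\ell\in\N$. If $|N|\geq\binom{\ell+1}{2}$, then there is an integral $(q,\ell,N)$-system.
\end{prop}

\subsection{Fooling the hierarchy}
\label{subsec_fooling}

A rule with three colours can handle cubically many names.

\begin{prop}
\label{prop_rule}
Let $m\geq 3$, and let $N$ be the set of $3$-element subsets of $[m]$. Then there is an $(N,2m+1)$-rule for $\K_3$.
\end{prop}

We use Ramsey's theorem~\cite{Ram30} in the following form: Given $r,d\in\N$, if $q$ is large enough, then for every $d$-colouring of the $r$-element subsets of $[q]$ there is an $(r+1)$-element set all of whose $r$-element subsets have the same colour.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For $m\geq3$, put $r=2m+1$ and $\ell=k(r+1)$. Since $\ell$ is linear in $m$, we can fix $m$ so that $\binom{m}{3}\geq\binom{\ell+1}{2}$. Let $N$ be the set of $3$-element subsets of $[m]$. Proposition~\ref{prop_rule} gives an $(N,r)$-rule for $\K_3$, which is also a rule for $\K_c$. Proposition~\ref{prop_signed} gives an integral $(q,\ell,N)$-system for every $q$. By Proposition~\ref{prop_accept}, $\BA^k(\X_{q,r},\K_c)=\YES$ for every $q>r$.

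Now take $q$ large. By Ramsey's theorem, for every map $V(\X_{q,r})\to[d]$ there are $v_1<\dots<v_{r+1}$ such that the adjacent vertices $(v_1,\dots,v_r)$ and $(v_2,\dots,v_{r+1})$ have the same image. Hence $\X_{q,r}\not\to\K_d$.
\end{proof}

Only Proposition~\ref{prop_rule} is specific to cliques. In Section~\ref{subsec_odd}, which is not needed for Theorem~\ref{thm_main}, we modify the rule to cover the \emph{approximate graph homomorphism} problem. Here, an undirected graph is viewed as a symmetric digraph.

\begin{thm}
\label{thm_hom}
Let $\A\to\B$ be undirected graphs, with $\A$ non-bipartite and $\B$ loopless, and let $k\in\N$. Then $\BA^k$ does not solve $\PCSP(\A,\B)$.
\end{thm}

The analogous statement is known for local consistency~\cite{CZperiodic} and for a combination of semidefinite programming with $\AIP$~\cite{CZ24}. We are not aware of an earlier proof for the $\BA$ hierarchy.

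\section{Preliminaries}
\label{sec_prelim}

We write $\N$ for the set of positive integers. For a tuple $\bx=(x_1,\dots,x_p)$ and $\bi\in[p]^k$, let $\bx_\bi=(x_{i_1},\dots,x_{i_k})$. For tuples of equal length, $\bx\prec\ba$ means that $a_i=a_j$ whenever $x_i=x_j$.

We use the hierarchy as it is defined in~\cite{CZ25}. Given digraphs $\X,\A$ and $k\in\N$, there are variables $\lambda_{\bx,\ba}$ for $\bx\in V(\X)^k$, $\ba\in V(\A)^k$, and variables $\mu_{\by,\bb}$ for $\by\in E(\X)$, $\bb\in E(\A)$. The equations, for all such $\bx,\ba,\by,\bb$, are
\begin{align}
\sum_{\ba'\in V(\A)^k}\lambda_{\bx,\ba'}&=1,\tag{IP1}\label{IP1}\\
\sum_{\ba'\in V(\A)^k,\ \ba'_\bi=\ba}\lambda_{\bx,\ba'}&=\lambda_{\bx_\bi,\ba}&&\text{for }\bi\in[k]^k,\tag{IP2}\label{IP2}\\
\sum_{\bb'\in E(\A),\ \bb'_\bj=\ba}\mu_{\by,\bb'}&=\lambda_{\by_\bj,\ba}&&\text{for }\bj\in[2]^k,\tag{IP3}\label{IP3}\\
\lambda_{\bx,\ba}&=0&&\text{if }\bx\not\prec\ba,\tag{IP4}\label{IP4}\\
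\mu_{\by,\bb}&=0&&\text{if }\by\not\prec\bb.\tag{IP5}\label{IP5}
\end{align}
Then $\BA^k(\X,\A)=\YES$ means that these equations have a nonnegative rational solution and an integer solution satisfying the \emph{refinement condition}: Every variable that is zero in the former is zero in the latter. For $k=1$, the equations~\eqref{IP5} are omitted in~\cite{CZ25}. This only makes acceptance easier, so that case needs no separate treatment.

\section{The BA hierarchy through injections}
\label{sec_BA}

\begin{prop*}[Proposition~\ref{prop_accept} restated]
Let $k,r,q\in\N$ with $q>r$, let $\ell=k(r+1)$, and suppose that $|N|\geq\ell$. If there exist an integral $(q,\ell,N)$-system and an $(N,r)$-rule for $\A$, then $\BA^k(\X_{q,r},\A)=\YES$.
\end{prop*}

\begin{proof}
Let $\varphi$ be the rule. For a vertex $x=(v_1,\dots,v_r)$ and an injection $f$ into $N$ whose domain contains $v_1,\dots,v_r$, put $\varphi_f(x)=\varphi(f(v_1),\dots,f(v_r))$. We apply $\varphi_f$ to tuples of vertices entrywise.

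Let $\bx$ be a $k$-tuple of vertices or an edge, and let $S(\bx)$ be the set of elements of $[q]$ that occur in its vertices. Then $|S(\bx)|\leq\max(kr,r+1)\leq\ell$. Given any $(q,\ell,N)$-system $w$, define
\begin{equation}
\label{eqn_push}
W(\bx,\ba)=\sum_{f\in\Inj(S),\ \varphi_f(\bx)=\ba}w_S(f),\qquad\text{where }S(\bx)\subseteq S\subseteq[q]\text{ and }|S|\leq\ell.
\end{equation}
Since $\varphi_f(\bx)$ depends only on $f|_{S(\bx)}$, equation~\eqref{eqn_marginal} shows that the choice of $S$ does not matter.

We claim that $\lambda_{\bx,\ba}=W(\bx,\ba)$ and $\mu_{\by,\bb}=W(\by,\bb)$ form a solution. Equation~\eqref{IP1} follows from~\eqref{eqn_marginal} with $T=\emptyset$. For~\eqref{IP2}, take $S=S(\bx)$ on both sides; each side is then the total weight of the injections $f$ with $\varphi_f(\bx)_\bi=\ba$. The same argument with $S=S(\by)$ gives~\eqref{IP3}, because $\varphi_f(\by)\in E(\A)$ for every $f\in\Inj(S)$ by the definition of a rule. In~\eqref{IP4} and~\eqref{IP5}, the sum~\eqref{eqn_push} is empty, because $\varphi_f$ is a function.

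The integral system therefore gives an integer solution. The uniform weights $w_S(f)=1/|\Inj(S)|$ also form a system, since all injections on $T$ have equally many extensions to $S$. They give a nonnegative rational solution, in which a variable is zero only if its sum~\eqref{eqn_push} is empty. Such a variable is zero in the integer solution too.
\end{proof}

\section{Signed injections}
\label{sec_signed}

We define $w_S$ by inclusion--exclusion over the proper subsets of $S$, filling the missing positions with names that no smaller set uses.

\begin{prop*}[Proposition~\ref{prop_signed} restated]
Let $q,\ell\in\N$. If $|N|\geq\binom{\ell+1}{2}$, then there is an integral $(q,\ell,N)$-system.
\end{prop*}

\begin{proof}
Take commuting variables $t_{v,P}$ for $v\in[q]$ and $P\in N$. Encode a map $f:S\to N$ by the monomial $\mon{f}=\prod_{v\in S}t_{v,f(v)}$, and identify $w_S$ with the polynomial $\sum_f w_S(f)\mon{f}$. Let $\partial_v$ be the ring homomorphism that substitutes $1$ for $t_{v,P}$, for all $P\in N$. Since elements can be removed from $S$ one at a time, condition~\eqref{eqn_marginal} amounts to
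\begin{equation}
\label{eqn_forget}
\partial_v w_S=w_{S\setminus\{v\}}\qquad\text{for all }v\in S.
\end{equation}

Choose disjoint sets $N_1,\dots,N_\ell\subseteq N$ with $|N_j|=j$. Put $w_\emptyset=1$. For $1\leq|S|\leq\ell$, choose a bijection $g_S:S\to N_{|S|}$ and define $w_S$ recursively by
\begin{equation}
\label{eqn_recursion}
\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,w_T\,\mon{g_S|_{S\setminus T}}=0.
\end{equation}
This determines $w_S$, which is the term for $T=S$. By induction, $w_S$ is an integer combination of injections from $S$ to $N_1\cup\dots\cup N_{|S|}$. Indeed, for $T\subsetneq S$, the injections occurring in $w_T$ avoid $N_{|S|}$, so they remain injective when extended by $g_S|_{S\setminus T}$.

We prove~\eqref{eqn_forget} by induction on $|S|$. Let $v\in S$ and $S'=S\setminus\{v\}$. Apply $\partial_v$ to~\eqref{eqn_recursion}, and pair each $T\subseteq S'$ with $T\cup\{v\}$. This gives
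\[
\sum_{T\subseteq S'}(-1)^{|S'\setminus T|}\,\big(\partial_v w_{T\cup\{v\}}-w_T\big)\,\mon{g_S|_{S'\setminus T}}=0.
\]
The terms with $T\neq S'$ vanish by the inductive hypothesis. What remains is $\partial_v w_S-w_{S'}=0$.
\end{proof}

\begin{example}
Let $N_1=\{1\}$ and $N_2=\{2,3\}$, and let each $g_S$ be increasing. For $u<v$, we get
\[
w_{\{v\}}=t_{v,1},\qquad w_{\{u,v\}}=t_{u,1}t_{v,3}+t_{u,2}t_{v,1}-t_{u,2}t_{v,3}.
\]
Each monomial of $w_{\{u,v\}}$ gives different names to $u$ and $v$. Applying $\partial_u$ leaves $t_{v,1}$, and applying $\partial_v$ leaves $t_{u,1}$.
\end{example}

\begin{rem}
\label{rem_crystals}
If $N_1,N_2,\dots$ are consecutive intervals and each $g_S$ is increasing, the coefficients of $w_{[\ell]}$ form the $\ell$-dimensional hollow crystal of~\cite{CZ25}. There, one first proves by a nested induction that a tensor with the required marginals exists, then subtracts a combination of tensors called quartzes, and then proves by another induction that the result is supported on injections. If the quartzes are expanded, the initial tensor cancels and only its proper marginals survive, which gives~\eqref{eqn_recursion}. Taking~\eqref{eqn_recursion} as the definition makes the existence theorem unnecessary and injectivity immediate.
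\end{rem}

\section{Fooling the hierarchy}
\label{sec_fooling}

\subsection{Three colours}
\label{subsec_three}

\begin{prop*}[Proposition~\ref{prop_rule} restated]
Let $m\geq 3$, and let $N$ be the set of $3$-element subsets of $[m]$. Then there is an $(N,2m+1)$-rule for $\K_3$.
\end{prop*}

\begin{proof}
Given distinct $P_1,\dots,P_{2m+1}\in N$, put $b_i=\min(P_i\setminus P_{i+1})\in[m]$ for $i\in[2m]$. Consecutive terms differ, since $b_i\notin P_{i+1}$ and $b_{i+1}\in P_{i+1}$. Call $i\in\{2,\dots,2m-1\}$ a \emph{peak} if $b_{i-1}<b_i>b_{i+1}$. A peak exists. Otherwise we would have $b_1>\dots>b_j<\dots<b_{2m}$ for some $j\in[2m]$, and one of these two strictly monotone runs would have more than $m$ terms. Let $p$ be the first peak, and set
\[
\varphi(P_1,\dots,P_{2m+1})=
\begin{cases}
3&\text{if }p=2,\\
1&\text{if $p>2$ is odd},\\
2&\text{if $p>2$ is even}.
\end{cases}
\]

Now let $P_1,\dots,P_{2m+2}$ be distinct. The first and the last $2m+1$ of them give the sequences $(b_1,\dots,b_{2m})$ and $(b_2,\dots,b_{2m+1})$. Let $p$ and $p'$ be the positions of the first peaks within these two sequences. If $p=2$, then $b_2>b_3$, so $p'\neq2$. If $p>2$, then $p'=p-1$. In both cases the two colours differ.
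\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\subsection{Odd cycles}
\label{subsec_odd}

An iterated line digraph of a clique on at least three vertices contains a directed triangle, so it has no homomorphism to a longer odd cycle. A rule avoids this obstacle, because it is defined only on tuples of \emph{distinct} names. We space the peaks further apart and fill the gaps between them with closed walks, as is done in distributed algorithms on directed cycles~\cite{BHK17}.

\begin{thm*}[Theorem~\ref{thm_hom} restated]
Let $\A\to\B$ be undirected graphs, with $\A$ non-bipartite and $\B$ loopless, and let $k\in\N$. Then $\BA^k$ does not solve $\PCSP(\A,\B)$.
\end{thm*}

\begin{proof}
Let $o$ be a vertex of $\A$ on a cycle of odd length $L$. For each $g>L$, fix a closed walk $o=\omega_g(0),\omega_g(1),\dots,\omega_g(g)=o$. (Go once round the cycle if $g$ is odd, and then back and forth along an edge.) For $s\in\N$, let $N$ be the set of $s$-element subsets of $[2s]$, and put
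\[
R=L(2s)^L,\qquad r=4R+L+1,\qquad h=2R+1.
\]
We construct an $(N,r)$-rule for $\A$. Given distinct $P_1,\dots,P_e\in N$, give each index $i\in[e-L]$ the label
\[
\beta_i=\big(\min(P_i\setminus P_{i+1}),\dots,\min(P_i\setminus P_{i+L})\big)\in[2s]^L,
\]
and order the labels lexicographically. For $j\in[L]$, we have $\beta_i\neq\beta_{i+j}$, since the $j$-th entry of $\beta_i$ lies outside $P_{i+j}$ and that of $\beta_{i+j}$ lies inside it. Call $i$ a \emph{peak} if $L<i\leq e-2L$ and $\beta_i$ is the largest of $\beta_{i-L},\dots,\beta_{i+L}$. Distinct peaks are more than $L$ apart.

Let $e=r$. Start at the index $R+1$ or $3R+1$, and move to an index with a larger label within distance $L$ for as long as this is possible. There are fewer than $(2s)^L$ moves, so we stop within distance $R-L$ of the start, and hence at a peak. Thus there are peaks on both sides of $h$. Let $i\leq h<j$ be consecutive peaks, and set
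\[
\varphi(P_1,\dots,P_r)=\omega_{j-i}(h-i).
\]

To see that $\varphi$ is a rule, take distinct $P_1,\dots,P_{r+1}$, and keep their indices in the two subtuples $(P_1,\dots,P_r)$ and $(P_2,\dots,P_{r+1})$. The peaks of either subtuple are those peaks of the whole tuple that lie in a certain interval. Hence the two values of $\varphi$ are computed from the consecutive peaks $i\leq h<j$ and $i'\leq h+1<j'$ of the whole tuple. If $h+1<j$, then $(i',j')=(i,j)$. If $h+1=j$, then $i'=h+1$ and the second value is $o=\omega_{j-i}(j-i)$. In both cases the second value is $\omega_{j-i}(h+1-i)$, which is adjacent to the first.

Finally, $\ell=k(r+1)$ is polynomial in $s$ while $|N|\geq2^s$, so we can fix $s$ with $|N|\geq\binom{\ell+1}{2}$. By Propositions~\ref{prop_accept} and~\ref{prop_signed}, $\BA^k(\X_{q,r},\A)=\YES$ for every $q>r$. Since $\B$ is loopless, $\B\to\K_d$ for $d=|V(\B)|$. As in the proof of Theorem~\ref{thm_main}, Ramsey's theorem gives $\X_{q,r}\not\to\K_d$ for large $q$, and so $\X_{q,r}\not\to\B$.
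\end{proof}

\end{document}
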